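\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Two-sided boundary points of Sobolev-extension domains]
{A short proof of the dimension estimate for two-sided boundary points of Sobolev-extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46E35. Secondary 26D15, 28A78.}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia-Bravo, Rajala and Takanen on the Hausdorff dimension of the two-sided boundary points of a Sobolev-extension domain. A variant of the argument gives the optimal dependence on the norm of the extension operator.
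\end{abstract}

\maketitle

\section{Introduction}

This note concerns the extent to which the boundary of a Sobolev-extension domain can touch itself. For a domain $\Omega\subset\R^n$, let $L^{1,p}(\Omega)$ consist of the functions $u\in L^1_{\rm loc}(\Omega)$ with $\nabla u\in L^p(\Omega)$. An \emph{extension operator} is a map $E\colon L^{1,p}(\Omega)\to L^{1,p}(\R^n)$, not necessarily linear, such that
\[
Eu|_\Omega=u\qquad\text{and}\qquad \|\nabla Eu\|_{L^p(\R^n)}\le C\|\nabla u\|_{L^p(\Omega)}
\]
for all $u$. The least such $C\ge1$ is denoted by $\|E\|$, and a domain that has an extension operator is an \emph{$L^{1,p}$-extension domain}.

When two locally separate parts of $\Omega$ reach the same boundary point, a Sobolev function may equal $1$ on one part and $0$ on the other. Any extension then has to spend energy near that point at every small scale. The following notion from \cite{T,GRT} describes this situation.

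\begin{definition}[Two-sided points]
A point $x\in\partial\Omega$ is \emph{two-sided} if, for some $R>0$, one can choose distinct connected components $\Omega^1_r,\Omega^2_r$ of $\Omega\cap B(x,r)$, $0<r<R$, in such a way that $\Omega^i_s\subset\Omega^i_r$ whenever $s<r$ and $i\in\{1,2\}$. We write $\mathcal T_\Omega$ for the set of these points.
\end{definition}

For $p\ge n$ an $L^{1,p}$-extension domain is quasiconvex \cite{K}, so it has no two-sided points. Takanen \cite{T} estimated the dimension of $\mathcal T_\Omega$ for bounded simply connected planar domains and $1<p<2$, in terms of the constant in a curve condition. The general result is due to Garc\'ia-Bravo, Rajala and Takanen.

\begin{theorem}[{\cite[Theorem 1.2]{GRT}}]\label{thm:main}
Suppose that $n\ge2$, $1\le p<n$, and $\Omega\subset\R^n$ is an $L^{1,p}$-extension domain with extension operator $E$.
\begin{enumerate}
\item For $p=1$ we have $\mathcal H^{n-1}(\mathcal T_\Omega)=0$.
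\item For $p>1$ we have, with a constant $C(n,p)>0$,
\[
\dim_{\mathcal H}(\mathcal T_\Omega)\le n-p-\frac{C(n,p)}{\|E\|^n\log\|E\|}.
\]
\end{enumerate}
A negative upper bound, including the value $-\infty$ for $\|E\|=1$, means that $\mathcal T_\Omega=\emptyset$.
\end{theorem}

The proof of (2) in \cite{GRT} adds up the energy of an extension over disjoint regions at all scales. To make the regions disjoint, it removes from each ball the balls of all later generations. This calls for a Sobolev--Poincar\'e inequality on perforated cubes, a preliminary count of the balls to control the projections of the holes, and a lemma that finds a ball with many descendants in every generation.

Our proof needs none of these steps. Let $d$ be the distance to a set where two local components of $\Omega$ meet. We extend a single function, which is a truncation of $d^{-\alpha}$ on one component and zero on the other. Its gradient has size $\alpha d^{-1-\alpha}$, whereas the jump between the components forces the maximal function of the gradient of the extension to be at least a multiple of $d^{-1-\alpha}$. For small $\alpha$, comparing the two shows that $d^{-1-\alpha}$ is locally in $L^p$, and this bounds the dimension.

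By sharing the jump between the two components, we also get a stronger estimate.

\begin{theorem}\label{thm:sharp}
With the assumptions and the convention of Theorem \ref{thm:main}, for $p>1$ there is a constant $C(n,p)>0$ such that
\[
\dim_{\mathcal H}(\mathcal T_\Omega)\le n-p-\frac{C(n,p)}{\|E\|}.
\]
\end{theorem}

The examples in \cite[Section 4.2]{GRT} have arbitrarily large $\|E\|$ and satisfy the opposite inequality with another constant. Thus Theorem \ref{thm:sharp} determines the optimal order in $\|E\|$, which was left open there.

Let us record what is borrowed. The localization in Lemma \ref{lma:local} and the argument for $p=1$ follow \cite{GRT}. Proposition \ref{prop:md} is a form of the measure density condition of Haj\l asz, Koskela and Tuominen \cite{HKT}, made quantitative in \cite[Proposition 2.2]{GRT}. We prove it with the same cut-off functions, taking an infimum in place of their iteration. Obtaining Hardy inequalities from pointwise maximal function estimates is an idea of Haj\l asz \cite{H99} and Kinnunen and Martio \cite{KM}, and maximal functions of $\nabla Eu$ were combined with measure density, for a different estimate, in \cite{GRT2}. Koskela and Zhong \cite{KZ} showed that a Hardy inequality forces a dimension gap at $n-p$. Where they use Gehring's lemma, we absorb a small power of the distance, a familiar device for weighted Hardy inequalities (see for instance \cite{L}). Absorbing an extremal quantity, as we do for Theorem \ref{thm:sharp}, is also common in self-improvement results such as \cite{EV}.

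Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:sharp} is needed only for Theorem \ref{thm:sharp}.

\section{Dimension estimate for the two-sided points}\label{sec:proof}

Throughout, $n$, $p$, $\Omega$ and $E$ are as in Theorem \ref{thm:main}. Balls are open, $|A|$ is the Lebesgue measure of $A$, $v_A$ is the mean of $v$ over $A$, and $a\lesssim b$ stands for $a\le C(n,p)b$. We use three textbook facts.

\begin{itemize}
\item[(F1)] If $1\le q<n$, $D$ is a ball and $v\in L^{1,q}(D)$, then $\|v-v_D\|_{L^{nq/(n-q)}(D)}\le C(n,q)\|\nabla v\|_{L^q(D)}$; see \cite[Section 4.5.2]{EG}.
\item[(F2)] If $h\in L^1_{\rm loc}(\R^n)$, then $\lim_{r\to0}r^{1-n}\int_{B(x,r)}|h|=0$ for $\mathcal H^{n-1}$-almost every $x$; see \cite[Theorem 2.10]{EG}.
\item[(F3)] The Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\R^n)$ for $p>1$; see \cite[Chapter I]{S}.
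\end{itemize}

\begin{lemma}\label{lma:local}
The set $\mathcal T_\Omega$ is covered by countably many sets $G=\overline B\cap\overline{\Omega_1}\cap\overline{\Omega_2}$, where $B$ is a ball and $\Omega_1,\Omega_2$ are distinct components of $\Omega\cap3B$.
\end{lemma}

\begin{proof}
Given $x\in\mathcal T_\Omega$ and $r<R$, take a ball $B\ni x$ with rational center and radius such that $3B\subset B(x,r)$. For all small $s$, the nested connected sets $\Omega^i_s$ lie in one component $\Omega_i$ of $\Omega\cap3B$, and so $x\in\overline{\Omega_i}$. By connectedness $\Omega_i\subset\Omega^i_r$, whence $\Omega_1\ne\Omega_2$. There are only countably many such triples $(B,\Omega_1,\Omega_2)$.
\end{proof}

From now on we fix a nonempty set $G$ of this form. Translations and dilations preserve $\|E\|$, so we may assume $B=B(0,1)$. For $x\in G$ and $0<r\le1$ we call the nonempty open sets $\Omega_1\cap B(x,r)$ and $\Omega_2\cap B(x,r)$ the \emph{sides} of $B(x,r)$, and we let $m(x,r)>0$ be the smaller of their measures.

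If $\varphi$ is Lipschitz and vanishes outside $2B$, then $\chi_{\Omega_i}\varphi\in L^{1,p}(\Omega)$ with gradient $\chi_{\Omega_i}\nabla\varphi$, because $\chi_{\Omega_i}$ is locally constant in $\Omega\cap3B$. These will be our test functions. If $v\in L^{1,p}(\R^n)$ vanishes on one side of $B(x,r)$ and is at least $a\ge0$ on the other, then $|v-v_{B(x,r)}|\ge a/2$ on a whole side, and (F1) gives
\begin{equation}\label{eq:jump}
a^q\,m(x,r)^{1-q/n}\lesssim\int_{B(x,r)}|\nabla v|^q\qquad\text{for }q\in\{1,p\}.
\end{equation}

\begin{proposition}[Measure density]\label{prop:md}
We have $m(x,r)\gtrsim\|E\|^{-n}r^n$ for all $x\in G$ and $0<r\le1$. Moreover, $\log\|E\|\gtrsim1$.
\end{proposition}

\begin{proof}
Write $m(r)=m(x,r)$. Given $0<t<r\le1$, choose $i$ with $|\Omega_i\cap B(x,r)|=m(r)$. Let $u=\chi_{\Omega_i}\varphi$, where $\varphi$ is $(r-t)^{-1}$-Lipschitz, equals $1$ on $B(x,t)$ and vanishes outside $B(x,r)$. Since $\nabla u=0$ in $\Omega\cap B(x,t)$, inequality \eqref{eq:jump} with $q=p$ yields
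\[
m(t)^{1-p/n}\lesssim\int_{\R^n\setminus\Omega}|\nabla Eu|^p\le(\|E\|^p-1)\int_\Omega|\nabla u|^p\le(\|E\|^p-1)\frac{m(r)}{(r-t)^p}.
\]
Fix $s\in(0,1)$ and put $\theta=\inf_{s<r\le1}m(r)/(r-s)^n$, so that $\theta\ge m(s)>0$. For $s<r\le1$ and $t=(r+s)/2$ we have $m(t)\ge2^{-n}\theta(r-s)^n$, and therefore
\[
\theta^{1-p/n}\lesssim(\|E\|^p-1)\frac{m(r)}{(r-s)^n}.
\]
Taking the infimum over $r$, we get $1\lesssim(\|E\|^p-1)\theta^{p/n}$. Letting $s\to0$, we conclude that
\[
r^p\lesssim(\|E\|^p-1)\,m(r)^{p/n}\qquad\text{for }0<r\le1.
\]
This contains the first claim. The second follows by taking $r=1$, since $m(1)\le|B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\mathcal T_\Omega\neq\emptyset$, and by Lemma \ref{lma:local} it suffices to estimate the size of $G$. Let $d=\dist(\cdot,G)$. For a non-increasing Lipschitz function $f\colon[0,\infty)\to[0,\infty)$ vanishing on $[1,\infty)$, set
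\[
v=E\bigl(\chi_{\Omega_1}f(d)\bigr).
\]
If $x\in G$ and $0<r\le1$, then $v\ge f(r)$ on one side of $B(x,r)$ and $v=0$ on the other. By \eqref{eq:jump} with $q=1$ and Proposition \ref{prop:md},
\begin{equation}\label{eq:key}
f(r)\,r^{n-1}\lesssim\|E\|^{n-1}\int_{B(x,r)}|\nabla v|.
\end{equation}

(1) For $f(t)=(1-t)_+$, inequality \eqref{eq:key} and (F2) give $\mathcal H^{n-1}(G)=0$. This holds for every $p\in[1,n)$. It proves (1), and shows that $|G|=0$ also when $p>1$.

\medskip

(2) Let $p>1$. Given $y$ with $0<d(y)<1$, apply \eqref{eq:key} with $r=d(y)$ and a point $x\in G$ nearest to $y$. As $B(x,r)\subset B(y,2r)$, we get
\[
\frac{f(d(y))}{d(y)}\lesssim\|E\|^{n-1}M|\nabla v|(y).
\]
Now (F3) and the boundedness of $E$ give the Hardy inequality
\begin{equation}\label{eq:hardy}
\|f(d)/d\|_{L^p(\{0<d<1\})}\le K\|\nabla(f(d))\|_{L^p(\R^n)},\qquad K=C(n,p)\|E\|^n.
\end{equation}
Let $\alpha=1/(2K)$, $0<\eta<1$ and $U=\{\eta<d<1\}\subset 2B$, and choose
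\[
f(t)=\bigl(\max\{t,\eta\}^{-\alpha}-t\bigr)_+.
\]
Then $f(d)/d=d^{-1-\alpha}-1$ on $U$, and $|\nabla(f(d))|\le\alpha d^{-1-\alpha}\chi_U+\chi_{2B}$ almost everywhere. Hence \eqref{eq:hardy} implies
\[
\|d^{-1-\alpha}\|_{L^p(U)}\le\tfrac12\|d^{-1-\alpha}\|_{L^p(U)}+(K+1)|2B|^{1/p}.
\]
The norm is finite, so we may absorb it and then let $\eta\to0$. Since $|G|=0$, the result is
\[
I:=\int_{\{d<1\}}d^{-p-\alpha p}<\infty.
\]

Put $\sigma=n-p-\alpha p$. On a ball of radius $r<1$ centered in $G$ we have $d<r$, so the number $L$ of balls in a disjoint family of such balls satisfies $L|B|r^{\sigma}\le I$. Taking $L=1$ and $r\to0$ shows that $\sigma\ge0$. Doubling the balls of a maximal family produces a cover of $G$, so $\mathcal H^\sigma(G)<\infty$. Thus
\[
0\le\dim_{\mathcal H}(G)\le\sigma=n-p-\frac{C(n,p)}{\|E\|^n}.
\]
Since $\log\|E\|\gtrsim1$ by Proposition \ref{prop:md}, this proves (2), including the assertion about negative bounds.
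\end{proof}

\section{Sharp dependence on the norm of the extension operator}\label{sec:sharp}

The factor $\|E\|^{n-1}$ in \eqref{eq:key} appears because a side may be much smaller than its ball. To avoid this loss, we let each point and each scale choose the side that carries the jump. In place of \eqref{eq:key} we use the following standard fact; see \cite{BH,H96}.

\begin{itemize}
\item[(F4)] If $p>1$ and $v\in L^{1,p}(\R^n)$, there is a measurable $h\colon\R^n\to[0,\infty]$ such that $\|h\|_{L^p}\lesssim\|\nabla v\|_{L^p}$ and $|v(y)-v(z)|\le|y-z|(h(y)+h(z))$ for all $y\ne z$.
\end{itemize}
Here $h=C(n)M|\nabla v|$ outside a null set, on which we put $h=\infty$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Again it suffices to consider $G$. Fix $N\in\N$, and let $\lambda\in(1,2]$ be a number to be chosen independently of $N$. Call a measurable $g\colon\R^n\to[0,\infty]$ \emph{admissible} if, for every $x\in G$ and $k\in\{0,\dots,N\}$,
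\begin{equation}\label{eq:adm}
g\ge(2\lambda)^k\quad\text{everywhere on at least one side of }B(x,2^{-k}).
\end{equation}
Let $I_N$ be the infimum of $\|g\|_{L^p}$ over all admissible $g$. It is finite, since $(2\lambda)^N\chi_{2B}$ is admissible. We will bound $I_N$ independently of $N$.

Given an admissible $g$, let $G^i_k$ be the set of $x\in G$ for which \eqref{eq:adm} holds on the side in $\Omega_i$. Then $G=G_k^1\cup G_k^2$. Define
\[
\varphi^i_k=\bigl(1-2^k\dist(\cdot,G^i_k)\bigr)_+,\qquad
u=\sum_{k=0}^N\lambda^k\bigl(\chi_{\Omega_1}\varphi^1_k-\chi_{\Omega_2}\varphi^2_k\bigr),
\]
with $\varphi_k^i=0$ if $G_k^i=\emptyset$. At the points of $\Omega_i$ where $\varphi^i_k>0$ we have $g\ge(2\lambda)^k$. Therefore, almost everywhere in $\Omega$,
\[
|\nabla u|\le\sum_{k\ge0\,:\,(2\lambda)^k\le g}(2\lambda)^k\le2g,
\]
and the function $h$ that (F4) associates with $Eu$ satisfies $\|h\|_{L^p}\lesssim\|E\|\,\|g\|_{L^p}$.

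Now let $x\in G$, $0\le j\le N$, $y\in\Omega_1\cap B(x,2^{-j})$ and $z\in\Omega_2\cap B(x,2^{-j})$. For each $k<j$, at least one of $\varphi^1_k(y)$ and $\varphi^2_k(z)$ is at least $1/2$, because $x\in G_k^1\cup G_k^2$. Hence
\[
2^{1-j}\bigl(h(y)+h(z)\bigr)\ge u(y)-u(z)=\sum_{k=0}^N\lambda^k\bigl(\varphi^1_k(y)+\varphi^2_k(z)\bigr)\ge\frac{\lambda^j-1}{2(\lambda-1)}.
\]
As $y$ and $z$ are arbitrary, $8(\lambda-1)h\ge2^j(\lambda^j-1)$ on a whole side of $B(x,2^{-j})$. If $\lambda^j\ge2$, this gives $16(\lambda-1)h\ge(2\lambda)^j$ on that side. If $\lambda^j<2$, then $(2\lambda)^j\le A$ for a constant $A$ depending only on $\lambda$. Consequently $16(\lambda-1)h+A\chi_{2B}$ is admissible, and taking the infimum over $g$ we obtain
\[
I_N\le C_0(\lambda-1)\|E\|\,I_N+A|2B|^{1/p},\qquad C_0=C_0(n,p)\ge1.
\]
With the choice $\lambda=1+1/(2C_0\|E\|)$, it follows that $I_N\le2A|2B|^{1/p}$ for every $N$.

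Finally, consider $L$ disjoint balls of radius $2^{-N}$ centered in $G$. By \eqref{eq:adm} with $k=N$ and Proposition \ref{prop:md},
\[
I_N^p\gtrsim L\,(2\lambda)^{Np}\,\|E\|^{-n}2^{-Nn}=\|E\|^{-n}L\,2^{-N\sigma},\qquad \sigma=n-p-p\log_2\lambda.
\]
So $L2^{-N\sigma}$ is bounded independently of $N$. As at the end of Section \ref{sec:proof}, this gives $\sigma\ge0$ and $\mathcal H^\sigma(G)<\infty$. Since $\log_2\lambda\ge\lambda-1$ for $1\le\lambda\le2$, we conclude that
\[
0\le\dim_{\mathcal H}(G)\le n-p-\frac{p}{2C_0\|E\|}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} B. Bojarski and P. Haj\l asz, \emph{Pointwise inequalities for Sobolev functions and some applications}, Studia Math. \textbf{106} (1993), 77--92.

\bibitem{EV} S. Eriksson-Bique and A. V. V\"ah\"akangas, \emph{Self-improvement of pointwise Hardy inequality}, Trans. Amer. Math. Soc. \textbf{372} (2019), 2235--2250.

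\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, revised edition, CRC Press, Boca Raton, 2015.

\bibitem{GRT} M. Garc\'ia-Bravo, T. Rajala and J. Takanen, \emph{Two-sided boundary points of Sobolev extension domains on Euclidean spaces}, Potential Anal. \textbf{60} (2024), 1249--1270. Numbering as in arXiv:2111.01079.

\bibitem{GRT2} M. Garc\'ia-Bravo, T. Rajala and J. Takanen, \emph{A necessary condition for Sobolev extension domains in higher dimensions}, arXiv:2207.00541.

\bibitem{H96} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. \textbf{5} (1996), 403--415.

\bibitem{H99} P. Haj\l asz, \emph{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. \textbf{127} (1999), 417--423.

\bibitem{HKT} P. Haj\l asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. \textbf{254} (2008), 1217--1234.

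\bibitem{KM} J. Kinnunen and O. Martio, \emph{Hardy's inequalities for Sobolev functions}, Math. Res. Lett. \textbf{4} (1997), 489--500.

\bibitem{K} P. Koskela, \emph{Capacity extension domains}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes \textbf{73} (1990).

\bibitem{KZ} P. Koskela and X. Zhong, \emph{Hardy's inequality and the boundary size}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1151--1158.

\bibitem{L} J. Lehrb\"ack, \emph{Hardy inequalities and Assouad dimensions}, J. Anal. Math. \textbf{131} (2017), 367--398.

\bibitem{S} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, 1970.

\bibitem{T} J. Takanen, \emph{Dimension estimate for the two-sided points of planar Sobolev extension domains}, arXiv:2106.12376.

\end{thebibliography}

\end{document}
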